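# Counting Hierarchical States on Trees of Partial Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fraction of hierarchical eigenstates of a mixed system is commonly taken to scale as $h^{1-1/\gamma}$, where $\gamma$ is the exponent of the classical staying probability. We determine this fraction rigorously in the Gaussian random matrix model of partial barriers, for chains and for Markov trees with fixed or random scaling factors. It equals $h^{\alpha}\exp[-(c+o(1))\sqrt{\ln(1/h)}]$ with explicit $\alpha$ and $c>0$. The relation $\alpha=1-1/\gamma$ holds for the self-similar chain and becomes a strict inequality when the hierarchy branches. Two hierarchies with identical staying probabilities can have different $\alpha$.

---

The chaotic component of a mixed phase space is divided by partial transport barriers into regions of ever smaller volume [1]. Trajectories are held up in these regions, and the staying probability decays as $P(t)\sim t^{-\gamma}$. The simplest description is a chain of regions [2]. Since islands are surrounded by further islands, the regions actually form a tree [3], whose scaling factors are now modeled as random variables [4,5].

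Ketzmerick, Hufnagel, Steinbach, and Weiss [6] found that this structure supports a separate class of eigenstates, the *hierarchical states*. They identified their fraction with the volume of the chain behind the first barrier whose flux is below the effective Planck constant $h$, and obtained
$$f_{\rm hier}\sim h^{1-1/\gamma}.\tag{1}$$
They tested this heuristic law numerically on the kicked rotor and on the random matrix ensemble of Bohigas, Tomsovic, and Ullmo [7]. It is still the reference prediction [8]. Later work described eigenstates at a single barrier [9,10], resonance widths in the open chain [11], and the flooding of regular islands by chaotic states [12]. Rigorous localization transitions are known for coupled random matrices of equal size [13,14]. To our knowledge Eq. (1) has not been proved in any model, nor extended to trees.

In this paper we count the hierarchical states in the ensemble of Ref. [7]. With $L=\ln(1/h)$ we prove that
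$$f_{\rm hier}=h^{\alpha}\exp\!\Big[-\big(2\sqrt{aJ}+o(1)\big)\sqrt L\,\Big].\tag{2}$$
The constants are determined by the factors $\omega_i$ and $\varphi_i$ by which volume and flux shrink from a region to its $i$th daughter. In terms of $\Lambda(x)=\ln\mathbb E\sum_i\omega_i\varphi_i^{-x}$,
$$\Lambda(\alpha)=0,\qquad J=-\int_0^\alpha\Lambda(x)\,dx,\qquad a=\frac{\mathbb E\sum_i\omega_i\varphi_i^{-\alpha}\ln\omega_i}{\mathbb E\sum_i\omega_i\varphi_i^{-\alpha}\ln\varphi_i}.\tag{3}$$
This establishes the exponent of Eq. (1) for the chain and replaces it for trees. It also shows that the number of hierarchical states does not follow a pure power law in either case.

We start by defining the model. The regions are the vertices of a rooted tree in which every vertex has $b\ge1$ daughters. The root $0$ is the main chaotic sea, with volume $\Omega_0=1$ and flux scale $\Phi_0$. The $i$th daughter of $v$ has volume $\omega_i\Omega_v$, and its flux to $v$ is $\varphi_i\Phi_v$. The list $(\omega_i,\varphi_i)_{i\le b}$ is drawn independently at each vertex from one distribution, which may be a point mass. We assume that for some $\delta_0>0$
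$$\sum_i\omega_i\le1-\delta_0,\qquad \delta_0\le\varphi_i\le(1-\delta_0)\,\omega_i .\tag{4}$$
Then $\Lambda$ is increasing with $\Lambda(0)<0<\Lambda(1)$, and we have $0<\alpha<1$, $0<a<1$, and $J>0$.

Region $v$ carries $N_v=\lfloor\Omega_v/h\rfloor$ states. Regions with $\Omega_v<hL^2$ are dropped, and $N=\sum_vN_v$. For an edge $e=uv$ let $g_e=g_{uv}$ be its flux divided by $h$, and put
$$p_{vu}=g_{uv}/N_v,\qquad \bar p_v=\sum_u p_{vu},\qquad q_v=1-\bar p_v .$$
The Hamiltonian $H$ is real symmetric, with independent centered Gaussian entries:

- The diagonal block $V_v$ is a GOE matrix with off-diagonal variance $q_v/N_v$.
- For neighbors $u,v$, the entries of the block $H_{uv}$ have variance $g_{uv}/(N_uN_v)$.
- All other blocks vanish.

This is the golden-rule coupling of Ref. [7], with a numerical factor absorbed in $\Phi_0$. The factor $q_v$ gives all regions the same band $[-2,2]$. For small $h$ we have $\bar p_v\le3\Phi_0$, so small $\Phi_0$ means that escape from a region is slow on the scale of the bandwidth.

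Let $P_v$ project on region $v$. A normalized eigenstate $\psi$ has weights $w_v=|P_v\psi|^2$ and densities $\rho_v=w_vN/N_v$. The density $\eta=\rho_0$ in the main sea is the quantity studied in Ref. [6]. For a set $R$ of regions, $w_R$, $N_R$, $\Omega_R$, and $P_R$ denote sums over $R$. The regions behind the flux barriers form the set $D=\{v:\Phi_v<h\}$, and we call its connected components *pockets*.

Fix $0<\theta<1$ and a compact interval $I\subset(-2,2)$ of positive length. A state is hierarchical if $w_D\ge\theta$. We define $f_{\rm hier}$ as the expected number of hierarchical states with energy in $I$, divided by the expected number of all states in $I$. Both expectations include the scaling factors.

**Theorem.** *Assume (4), and let $\Phi_0>0$ be fixed and smaller than a constant depending only on $I$ and $b$. Then Eq. (2) holds as $h\to0$. It also holds if hierarchical states are defined by $\eta\le1-\theta$, or by having weight at least $\theta$ in a single pocket.*

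Before proving this we compare it with Eq. (1). The classical exponent is the solution of $\mathbb E\sum_iY_i=1$, where $Y_i=\omega_i^\gamma\varphi_i^{1-\gamma}$ [3,4]. Jensen's inequality with the weights $Y_i$ gives
$$\Lambda(1-1/\gamma)=\ln\mathbb E\sum_iY_i^{1/\gamma}\ \ge\ -(1-1/\gamma)\,\mathbb E\sum_iY_i\ln Y_i .$$
For the self-similar chain $Y_1=1$, and so $\alpha=1-1/\gamma$. For fixed factors and $b\ge2$, all $Y_i$ are less than one, and therefore
$$\alpha<1-1/\gamma .\tag{5}$$
For random factors, (5) holds whenever $\mathbb E\sum_iY_i\ln Y_i<0$. This is the strict form of the condition under which Ref. [4] obtains the equation for $\gamma$.

If all daughters have the same fixed factors $\omega$ and $\varphi$, Eq. (2) reads
$$f_{\rm hier}=h^\alpha\exp\!\Big[-(\alpha+o(1))\sqrt{2\ln(1/\omega)\,L}\,\Big],\qquad\alpha=\frac{\ln(b\omega)}{\ln\varphi}.\tag{6}$$
Summing the classical master equation over each generation turns this tree into the chain with factors $b\omega$ and $b\varphi$. Thus $(b,\omega,\varphi)=(1,\frac12,\frac14)$ and $(2,\frac14,\frac18)$ have exactly the same $P(t)$, with $\gamma=2$. Their exponents are $\alpha=\frac12$ and $\alpha=\frac13$. The staying probability therefore does not determine $\alpha$.

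The second factor in Eq. (2) has a simple origin. For $v\in D$, let $m_v$ be the number of edges with $g_e<1$ between the root and $v$. Let $\Pi_v$ be the product of $1/g_e$ over these edges. We shall see that $\Pi_v$ is the density contrast these barriers can sustain. A state can then concentrate in $v$ only if $\Omega_v\Pi_v\gtrsim1$, which takes of order $\sqrt L$ weak barriers. Shallower regions are flooded by the sea.

The product $1/\Pi_v$ appears in the perturbative resonance widths of Hufnagel, Ketzmerick, and Weiss [11]. Equating those widths with the mean level spacing, in the spirit of the flooding criterion of Ref. [12], reproduces Eq. (6) for $b=1$. This is a heuristic check only, and the proof does not use it.

The proof rests on two estimates for eigenstates, (A) and (B), and on a classical estimate, (C). In (A) and (B) the tree is fixed, and all bounds are uniform over trees obeying (4). Throughout, $h$ is sufficiently small and $c,C$ are positive constants independent of $h$. We write
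$$\langle F\rangle=\mathbb E\sum_{k:\,E_k\in I}F(\psi_k)$$
for the expected sum over eigenstates in $I$. The tree has depth at most $CL$, so $p_{vu}\ge h^C$ on every edge. Moreover
$$cN_v\le\langle w_v\rangle\le N_v .\tag{7}$$
The upper bound is completeness. For the lower bound take a nonzero Lipschitz function $0\le\chi\le1_I$. Removing the couplings of $v$ changes $H$ by a matrix of mean squared Frobenius norm $2\bar p_vN_v$. It therefore changes $\mathbb E\operatorname{tr}P_v\chi(H)$ by at most $\operatorname{Lip}(\chi)\sqrt{2\bar p_v}\,N_v$. For small $\Phi_0$, the semicircle law for $V_v$ gives (7).

The first estimate limits the density contrast across a barrier of any strength.

**(A)** *There is a constant $K_1$ such that the expected number of eigenstates in $I$ that violate*
$$g_{uv}\,(\rho_u-\rho_v)^2\le K_1L\,\rho_u\rho_v\tag{8}$$
*on some edge is at most $h^2$.*

We prove this by computing the joint density of the weights and applying a Peierls argument to it. The density comes from the Kac–Rice formula [15], which was applied to eigenpairs of the Rosenzweig–Porter model in Ref. [16]. The resulting action resembles that of the hyperbolic sigma model [17].

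Almost surely $H$ and its restrictions to sets of regions have simple spectra, because their discriminants are nonzero polynomials in the entries. Likewise, restrictions to disjoint sets have no common eigenvalue.

It follows that all $w_v$ are positive. Otherwise there are neighbors $u,v$ with $P_v\psi=0\ne P_u\psi$. Then $\psi$ is supported on a single component of the tree with $v$ removed, and it is an eigenvector of that component with $H_{vu}P_u\psi=0$. This has probability zero, since $H_{vu}$ is independent of that component.

Where all $w_v$ are positive, $H\psi$ is a nondegenerate Gaussian vector, and the Kac–Rice formula gives
$$\langle F\rangle=\frac12\int_IdE\int_{|\psi|=1}d\psi\,F(\psi)\;\mathbb E\big[\delta(H\psi-E\psi)\,|{\det}'(H-E)|\big].$$
Here $\det'$ is the determinant on $\psi^\perp$. We take $F$ to depend on the weights only. By orthogonal invariance in each block we may set $P_v\psi=x_ve_1$ with $x_v=\sqrt{w_v}$.

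Write $V_ve_1=(A_v,\xi_v)$ and $H_{vu}e_1=(\beta_{uv},y_{vu})$, where $\xi_v,y_{vu}\in\mathbb R^{N_v-1}$. Let $H'$ be $H$ with the first row and column of every block deleted. Introduce
$$t_{vu}=-t_{uv}=\ln(\rho_u/\rho_v),\qquad z_{uv}=\beta_{uv}\sqrt{N_uN_v}/g_{uv},\qquad r_v=q_v+\sum_up_{vu}e^{t_{vu}} .$$
The eigenvalue equation becomes
$$A_v=E-\sum_up_{vu}z_{uv}e^{t_{vu}/2},\qquad \xi_v=-\sum_uy_{vu}\,x_u/x_v .\tag{9}$$

Integrating the delta function over $(A_v,\xi_v)$ gives, up to a constant,
$$x_v^{-N_v}\exp\!\Big[-\frac{N_vA_v^2}{4q_v}-\frac{N_v|\xi_v|^2}{2q_v}\Big].$$
The angular integration in block $v$ gives $x_v^{N_v-1}$. The remaining measure $\prod_vx_v^{-1}$ on the sphere $|x|=1$ is a constant times $\prod_edt_e$.

The factor containing $\xi_v$ has mean $(q_v/r_v)^{(N_v-1)/2}$. It tilts the law of $y_v=(y_{vu})_u$ to another centered Gaussian law. In units of the original variances, the new covariance lies between $q_v/r_v$ and $1$. The $y_v$ remain independent of each other and of $H'$, whose law is unchanged.

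To evaluate the determinant, take a vector with components $(x_v\zeta_v,\phi_v)$ in block $v$. By (9), the quadratic form of $H-E$ on this vector is
$$-\sum_{e=uv}\beta_ex_ux_v(\zeta_u-\zeta_v)^2+2\sum_v\sum_ux_u(\zeta_u-\zeta_v)\,y_{vu}\cdot\phi_v+\phi\cdot(H'-E)\phi .$$
Now $\det'$ equals $w_0^{-1}$ times the principal minor obtained by setting $\zeta_0=0$. On a tree we may then use the edge coordinates $\sqrt{x_ux_v}\,(\zeta_u-\zeta_v)$.

In these coordinates the form has a matrix $M$ with diagonal blocks $\operatorname{diag}(-\beta_e)$ and $H'-E$. Its other nonzero entries are the vectors $\pm(x_u/x_v)^{1/2}y_{vu}$, which couple the edge $uv$ to $\phi_v$. The change of coordinates is triangular. Writing $u^-$ for the parent of $u$, we obtain the density
$$\mathcal P(E,t,z)={\rm const}\cdot\frac1{w_0}\prod_{u\ne0}\frac{x_{u^-}}{x_u}\prod_vr_v^{1/2}\cdot e^{-S}\,\Delta ,\tag{10}$$
$$S=\sum_vN_v\Big(\frac12\ln r_v+\frac{A_v^2}{4q_v}\Big)+\frac12\sum_eg_ez_e^2 .$$
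Here $\Delta$ is the mean of $|\det M|$ over $H'$ and the tilted $y_v$. The integral of $F\mathcal P$ over $E\in I$, $t$, and $z$ is $\langle F\rangle$. In particular the total mass of $\mathcal P$ is at most $N$.

Next we split $S$ into nonnegative local terms. Fix $v$ and suppress its index. Put
$$k_u=\frac{2e^{t_u}}{1+e^{t_u}},\qquad d_u=z_u-\frac{2E}{1+r}\cosh\frac{t_u}2,\qquad j=\ln r-\sum_up_ut_u,\qquad\kappa=\frac{4-E^2}8 .$$
The two values of $k$ on an edge add up to $2$, so we can assign the part $g_ek_uz_e^2/4$ of the edge term to $v$. Completing squares gives
$$\frac{A^2}q+\sum_up_uk_uz_u^2=\frac{2E^2}{1+r}+\sum_up_uk_ud_u^2+\frac1q\Big(\sum_up_ue^{t_u/2}d_u\Big)^2 .$$
By antisymmetry, $\sum_{v,u}N_vp_{vu}t_{vu}=0$. Hence $S=NE^2/4+\sum_vN_vs_v$ with
$$s=\kappa j+\frac{E^2}4\Big(\frac{\ln r}2-\tanh\frac{\ln r}2\Big)+\frac14\sum_up_uk_ud_u^2+\frac1{4q}\Big(\sum_up_ue^{t_u/2}d_u\Big)^2.\tag{11}$$

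We compare $s$ with $s^*=\kappa U+Z/4$, which is a sum of nonnegative single-edge terms:
$$U=\sum_up_u(e^{t_u}-1-t_u),\qquad Z=\sum_up_uk_u\Big(z_u-E\cosh\frac{t_u}2\Big)^2 .$$
We claim that for every $\epsilon_0>0$ there is $\epsilon_1>0$, depending only on $\epsilon_0$ and $I$, such that $\bar p\le\epsilon_1$ implies
$$s\ge\frac\kappa2\,j+\frac14\sum_up_uk_ud_u^2\ge0,\tag{12}$$
$$|s-s^*|\le\epsilon_0s^*\qquad\text{if }\min(s,s^*)\le\epsilon_1 .\tag{13}$$

To see this let $X=r-1\ge-\bar p$. The inequality $|e^t-1|\le\sqrt{2f}+f$, with $f=e^t-1-t$, gives $X^2\le(4\bar p+2U)U$. Also $j=U-X+\ln(1+X)$, so $U-X^2\le j\le U$. For $\bar p\le\frac1{16}$ and $U\le\frac18$ this gives $j\ge U/2$. Since $j$ is convex in $t$ and vanishes at $t=0$, it follows that $j\ge\frac12\min(U,\frac18)$ for all $t$.

The second term of (11) has modulus at most $|\ln r|^3/24$, and it is negative only if $-\bar p\le X<0$. In that case $X^2\le j$, so the term is at least $-\bar pj/3$. This proves (12).

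Under the hypothesis of (13), $U$ is small, so $X^2$ is a small multiple of $U$. The first two terms of (11) equal $\kappa U+O(X^2)$. By the Cauchy–Schwarz inequality, the last term is at most $(\bar p+X/2)/q$ times the third. By the triangle inequality, $\big(\sum_up_uk_ud_u^2\big)^{1/2}=\sqrt Z+O(|X|)$. This proves (13). We fix $\epsilon_0=1/(12(b+1))$ and require $3\Phi_0\le\epsilon_1$.

The local terms also control the size of the variables. If the largest $t_u$ at a vertex is positive, then $j\ge(1-\bar p)\max_ut_u-CL$. At the end of an edge where $t_u\ge0$ we have $k_u\ge1$, and so $p_ud_u^2\le4s$. Applying (12) at both ends of $e=uv$ gives
$$|t_e|+\ln(1+|z_e|)\le C\,(L+s_u+s_v).\tag{14}$$

We can now carry out the Peierls argument. Call $v$ *bad* if $N_vs_v>KL$. The constant $K$ will be chosen large, and the constants $C$ below do not depend on it. Every vertex that is not bad has $s_v\le2K/L\le\epsilon_1$.

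Consider a configuration with a nonempty set $B$ of bad vertices. Let $\mathcal E$ be the set of edges that touch $B$, so that $|\mathcal E|\le(b+1)|B|$. Put
$$W=\sum_{v\in B}N_vs_v>KL|B|,\qquad T=\sum_{v\in B}(L+s_v)\le\frac{2W}K .$$
On each edge of $\mathcal E$ replace $(t_e,z_e)$ by any point of the box $|t_e^\circ|\le h$, $|z_e^\circ-E|\le h$. We follow the three parts of (10) under this replacement.

*The action.* A replaced edge contributes at most $Cp_uh^2$ to $s^*$. By (13), the new value of $N_vs_v$ is at most $1$ on $B$. At each of the at most $(b+1)|B|$ other endpoints of $\mathcal E$, it grows by at most $3\epsilon_0KL+1$. So $S$ decreases by at least $W/2$.

*The prefactor.* Its logarithm changes by at most $C\sum_{e\in\mathcal E}|t_e-t_e^\circ|$. By (14) this is at most $CT$.

*The determinant.* Let $Q$ be a polynomial of degree at most $n=2(b+1)$ in a standard Gaussian vector $\zeta\in\mathbb R^m$. For any $m\times m$ matrix $\mathsf A$,
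$$\mathbb E|Q(\mathsf A\zeta)|\le\big(Cm(1+\|\mathsf A\|)\big)^{2n}\,\mathbb E|Q(\zeta)|.\tag{15}$$
Indeed, hypercontractivity gives $\|Q\|_2\le3^n\|Q\|_1$ [18]. This bounds each of the at most $(m+1)^n$ Hermite coefficients of $Q$. Each normalized Hermite polynomial of degree at most $n$ is bounded by $C(1+|x|)^n$, and (15) follows.

The entries of $M$ built from $y_v$ occupy at most $b+1$ rows and $b+1$ columns, so $\det M$ has degree at most $n$ in them. Their law changes only if $v$ is an endpoint of $\mathcal E$. At such a vertex the new value of $r_v/q_v$ is at most $2$. In coordinates in which the new law is standard, the old law is therefore that of $\mathsf A\zeta$ with
$$\|\mathsf A\|\le2\max_{e\ni v}e^{|t_e-t_e^\circ|/4}.$$
We apply (15) to these vertices one at a time, conditionally on all other entries.

Furthermore, $\det M$ is affine in each $z_e$. Its modulus is thus at most $C(1+|z_e-E|/h)$ times the average of its modulus over $z_e^\circ$ in the box. By (14), $\Delta$ is altogether at most $e^{CT}$ times the average of the new $\Delta$ over $z^\circ$, for every $t^\circ$.

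At the cost of one more factor $e^{CT}$ we can divide by the volume of the boxes and insert a probability density in the old variables. For large $K$ we have $-W/2+CT\le-W/4$, and so
$$\mathcal P(E,t,z)\le h^{K|B|/4}\prod_{e\in\mathcal E}\frac{e^{-|t_e|}}{2\pi(1+z_e^2)}\int_{\rm boxes}\mathcal P(E,t^\circ,z^\circ)\prod_{e\in\mathcal E}dt_e^\circ\,dz_e^\circ .$$
Integrating, the configurations with bad set $B$ have mass at most $Nh^{K|B|/4}$. The sum over nonempty $B$ is at most $N[(1+h^{K/4})^N-1]$, which is below $h^2$ for large $K$.

If no vertex is bad, (13) gives $N_vU_v\le2KL/\kappa$ for all $v$. Adding the terms of one edge at its two ends gives $g_e(e^{t_e}+e^{-t_e}-2)\le4KL/\kappa$. This is (8), and (A) is proved.

The second estimate shows that successive weak barriers do build up the contrast $\Pi_v$.

**(B)** *Let $v\in D$, and let $R$ be any set of regions outside the pocket of $v$. Then*
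$$\Big\langle w_v\Big(\frac{w_R}{w_v}\Big)^{1/8}\Big\rangle\le N_v\Big(\frac{C^{m_v}N_R}{N_v\Pi_v}\Big)^{1/8}.\tag{16}$$

We use Theorems 1 and 2 of Ref. [19]. Let $V$ be an $n\times n$ GOE matrix with off-diagonal variance $1/n$. Then, uniformly in the real symmetric matrix $\mathsf A$, the unit vector $\phi$, the interval $I'$, and $x,k\ge1$,
$$\mathbb P\big\{|(V+\mathsf A)^{-1}\phi|\ge x\sqrt n\big\}\le C/x,\tag{17}$$
$$\mathbb P\big\{V+\mathsf A\text{ has at least }k\text{ eigenvalues in }I'\big\}\le(Cn|I'|)^k/k!\,.\tag{18}$$

From here on $\|\cdot\|$ is the Frobenius norm. For a standard Gaussian vector $\zeta$ and any matrix $Y$, the mean $\mathbb E|Y\zeta|^{1/2}$ is comparable to $\|Y\|^{1/2}$, with absolute constants. So (17) implies
$$\mathbb E\|(V+\mathsf A)^{-1}Y\|^{1/2}\le Cn^{1/4}\|Y\|^{1/2}.\tag{19}$$

We first iterate (19) along a path, as in the fractional moment bound of Ref. [20]. Let $v_1,\dots,v_m=v$ be the path from the top of the pocket to $v$, so that $m=m_v$. Let $v_0$ be the parent of $v_1$. For $i<m$ let $G^{(i)}$ be the resolvent of $H$ with $v_{i+1}$ and its descendants deleted. Let $G^{(m)}=G=(H-E)^{-1}$.

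The resolvent identity shows that $\Gamma_i=P_{v_i}G^{(i)}P_R$ obeys
$$\Gamma_i=-\big(P_{v_i}G^{(i)}P_{v_i}\big)\,H_{v_iv_{i-1}}\Gamma_{i-1}.$$
By Schur's formula the first factor is $(V_{v_i}+\mathsf A)^{-1}$, where $\mathsf A$ and the other two factors are independent of $V_{v_i}$. We average over $V_{v_i}$ using (19). We then average over $H_{v_iv_{i-1}}$, which is independent of $\Gamma_{i-1}$. This gives
$$\mathbb E\|\Gamma_i\|^{1/2}\le C\big(g_{v_iv_{i-1}}N_{v_i}/N_{v_{i-1}}\big)^{1/4}\,\mathbb E\|\Gamma_{i-1}\|^{1/2}.$$

The starting matrix has the spectral form $\Gamma_0=\sum_kO_k/(E_k'-E)$. By Cauchy–Schwarz, $\sum_k\|O_k\|\le(N_{v_0}N_R)^{1/2}$.

For real scalars $o_k$, Boole's identity [21] shows that $|\sum_ko_k/(E_k'-E)|$ exceeds $x$ on a set of energies of measure at most $4\sum_k|o_k|/x$. The integral over $I$ of its square root is then at most $C(\sum_k|o_k|)^{1/2}$. We apply this to the scalar product of $\Gamma_0$ with a standard Gaussian matrix and average over that matrix. The result is $\int_I\|\Gamma_0\|^{1/2}dE\le C(N_{v_0}N_R)^{1/4}$. Therefore
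$$\int_I\mathbb E\|P_RGP_v\|^{1/2}\,dE\le\big(C^mN_vN_R/\Pi_v\big)^{1/4}.\tag{20}$$

We pass to eigenstates by spectral averaging [22] over $\sigma=\operatorname{tr}V_v/N_v$. This variable is independent of $H-\sigma P_v$, and its density obeys $\nu(\sigma)\le CN_ve^{-N_v^2\sigma^2/4}$.

Let $\lambda_j$ and $\phi_j$ be the eigenvalues and unit eigenvectors of the Schur complement $(P_vGP_v)^{-1}=V_v+\mathsf A$. The energy $E$ becomes an eigenvalue of $H$ exactly when $\sigma$ is changed to one of the values $\sigma-\lambda_j$. The eigenvector is then proportional to $\lambda_jG\phi_j$, whose block $v$ is $\phi_j$. For this eigenvector
$$w_R/w_v\le\lambda_j^2\,\|P_RGP_v\|^2 .$$

Since $dE_k/d\sigma=w_v$, we can change variables from $\sigma$ to $E_k$. The left side of (16) is then at most
$$\int_IdE\;\mathbb E\Big[\|P_RGP_v\|^{1/4}\sum_j\nu(\sigma-\lambda_j)\,|\lambda_j|^{1/4}\Big].$$
The sum is at most $CN_v^{3/4}e^{2N_v|\sigma|}\sum_je^{-N_v|\lambda_j|}$. The factor $e^{2N_v|\sigma|}$ has a bounded fourth moment. So does the last sum, by (18) applied to consecutive intervals of length $1/N_v$. Hölder's inequality and (20) give the bound $CN_v^{3/4}(C^mN_vN_R/\Pi_v)^{1/8}$, which proves (B).

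The third estimate gives the volume of the regions that are deep enough to hold a state. Expectations now refer to the scaling factors.

**(C)** *The mean of $\Omega_D$ lies between $ch^\alpha$ and $Ch^\alpha$. For fixed $\epsilon$ with $|\epsilon|<a$, the volume $\mathcal V(\epsilon)=\mathbb E\sum_{v\in D}\Omega_v\,1\{\Omega_v\Pi_v\ge h^\epsilon\}$ obeys*
$$\mathcal V(\epsilon)=h^\alpha\exp\!\Big[-\big(2\sqrt{(a-\epsilon)J}+o(1)\big)\sqrt L\,\Big].\tag{21}$$

We use the many-to-one formula for branching random walks [23]. Since $\Lambda(\alpha)=0$, the weights $\omega_i\varphi_i^{-\alpha}$ define a probability law for one step $(\omega,\varphi)$. Consider a sum over the top regions of all pockets, weighted with $\Omega_v(\Phi_v/\Phi_0)^{-\alpha}$. Its mean is an expectation over one path of independent steps, stopped when the flux first drops below $h$.

At that time the flux lies in $[\delta_0h,h)$. A pocket has at most $1/\delta_0$ times the volume of its top region. This proves the first claim.

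The path has at most $CL$ steps. By the definition of $a$, the bounded variable $\ln\omega-a\ln\varphi$ has mean zero under the step law. Fix a small $\epsilon'>0$. By Hoeffding's inequality, the pockets whose top volume lies outside $[h^{a+\epsilon'},h^{a-\epsilon'}]$ have mean total volume at most $h^{\alpha+c}$. They can be ignored.

The scaling factors below a top region $v_1$ are independent of those that lead to it. Let $v$ lie $n$ generations below $v_1$, with flux factors $\varphi^{(1)},\dots,\varphi^{(n)}$ along the way. Put
$$\Theta_v=\sum_{l=1}^n(n-l+1)\ln\frac1{\varphi^{(l)}}\ \ge\ cn^2 .$$
Then $\ln(\Omega_v\Pi_v)=\ln\Omega_{v_1}+\Theta_v+O(1+\sqrt{\Theta_v})$. So the condition $\Omega_v\Pi_v\ge h^\epsilon$ lies between the two conditions $\Theta_v\ge(a-\epsilon\pm2\epsilon')L$. As $\epsilon'$ is arbitrary, it suffices to show that
$$\mathbb E\sum_v\frac{\Omega_v}{\Omega_{v_1}}\,1\{\Theta_v\ge y\}=e^{-(2+o(1))\sqrt{Jy}}\qquad(y\to\infty).\tag{22}$$

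Summing over generation $n$ only, independence gives
$$\mathbb E\sum_v\frac{\Omega_v}{\Omega_{v_1}}\,e^{\alpha\Theta_v/n}=\exp\sum_{l=1}^n\Lambda\Big(\frac{\alpha l}n\Big)=e^{-nJ/\alpha+O(1)}.\tag{23}$$
Hence generation $n$ contributes at most $C\exp(-\alpha y/n-nJ/\alpha)$ to (22). The sum over $n$ is at most $C\sqrt y\,e^{-2\sqrt{Jy}}$.

For the lower bound, normalize the weights in (23) to a probability law. The steps remain independent, so $\Theta_v$ has variance $O(n^3)$. Its mean is
$$\sum_{l=1}^nl\,\Lambda'\Big(\frac{\alpha l}n\Big)=\frac{n^2J}{\alpha^2}+O(n),$$
because $\int_0^\alpha x\Lambda'(x)\,dx=J$. With probability at least $\frac12$ we therefore have $\Theta_v=n^2J/\alpha^2+O(n^{3/2})$.

For $n=\lceil\alpha\sqrt{y/J}+y^{1/3}\rceil$ this value exceeds $y$. That generation alone contributes at least $\exp[-2nJ/\alpha-O(\sqrt n)]$, which proves (22). The regions used in this lower bound have $\Omega_v\ge h^{a+\epsilon'+o(1)}$. Since $a<1$, they are not among those that were dropped. This completes the proof of (C).

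We are now ready to derive Eq. (2). Fix $0<\epsilon<a$. We use that $N$ is comparable to $1/h$, that $N_v/N$ is comparable to $\Omega_v$, and that $\ln\Pi_v\ge c\,m_v(m_v-1)$.

For the lower bound consider the regions $v\in D$ with $\Omega_v\Pi_v\ge h^{-\epsilon}$. On these, $C^{m_v}/(\Omega_v\Pi_v)$ tends to zero uniformly. For $m_v\le L^{2/3}$ this is immediate, and for larger $m_v$ it follows from $\Omega_v\ge h$ and the growth of $\Pi_v$.

Let $R$ consist of all regions outside the pocket of $v$. By (B) and Markov's inequality, $\langle w_v1\{w_R>1-\theta\}\rangle=o(N_v)$. By (7), the states with weight at least $\theta$ in this pocket thus carry a mean total weight of at least $cN_v$ in $v$. We sum over $v$ and use that every state has total weight one. This gives
$$f_{\rm hier}\ge c\,\mathcal V(-\epsilon),\tag{24}$$
and only states with weight at least $\theta$ in a single pocket have been counted.

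For the upper bound, (A) allows us to consider only states that obey (8). Across an edge their density changes by at most a factor $1+\sqrt x+x$, where $x=K_1L/g_e$. Along a path from the root, $x$ grows at least geometrically. The edges with $x\le1$ therefore contribute a bounded factor, and at most $C\ln L$ edges have both $x>1$ and $g_e\ge1$. Since $\rho_0\le C$, we get
$$\rho_v\le(CL)^{m_v+C\ln L}\,\Pi_v ,\tag{25}$$
with the convention that $m_v=0$ and $\Pi_v=1$ outside $D$.

Let $D_-=\{v\in D:\Omega_v\Pi_v<h^\epsilon\}$. On $D_-$ we have $\Pi_v\le1/h$, so $m_v\le C\sqrt L$. Then (25) gives $w_v\le h^{-o(1)}\Omega_v\Pi_v$. Each pocket contains only $h^{-o(1)}$ regions of $D_-$, so together they carry a weight of at most $h^{\epsilon-o(1)}\le\theta/4$.

A hierarchical state has weight at least $\theta/2$ either in $D\setminus D_-$ or in $D_-$. By (7), states of the first kind contribute at most $C\mathcal V(\epsilon)$ to $f_{\rm hier}$.

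States of the second kind must be spread over several pockets. For $v\in D_-$ let $R$ be $D$ without the pocket of $v$. Such a state has $w_R\ge\theta/4$, and hence $w_R/w_v\ge h^{o(1)}/(\Omega_v\Pi_v)$. By (B) and Markov's inequality, the expected number of these states is at most
$$\frac2\theta\sum_{v\in D_-}N_v\Big(h^{-o(1)}\,\frac{\Omega_vN_D}{N_v}\Big)^{1/8}\le h^{-o(1)}N\,\Omega_D^{9/8}.$$
The regions of $D$ lie at depth at least $cL$, so (4) gives $\Omega_D\le h^c$ for every tree. Together with (C) this yields
$$f_{\rm hier}\le C\,\mathcal V(\epsilon)+h^{\alpha+c}.\tag{26}$$
Equation (2) follows from (21), (24), and (26) on letting $\epsilon\to0$ after $h\to0$. The same bounds apply to the single-pocket definition.

It remains to treat the definition through $\eta$. For a state obeying (8), the regions with $\Phi_v\ge\sqrt h$ have $\rho_v=\eta\,[1+O(h^{1/4}\sqrt L)]$. All other regions have total volume at most $h^c$, and by (25) those outside $D$ have $\rho_v\le h^{-o(1)}$. Summing the weights outside $D$ gives
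$$\eta=1-w_D+O(h^c).$$
Since Eq. (2) holds for every $\theta$, it holds for this definition too. This proves the theorem.

The theorem concerns the random matrix model, and it is not a statement about a deterministic system such as the kicked rotor. For random scaling factors it describes the ensemble average. It counts eigenstates directly, whereas Ref. [6] inferred $f_{\rm hier}$ from fits to the peak of the $\eta$ distribution and to level spacings. We make no claim about the asymptotics of those fit parameters. By (7) and (C), the mean *weight* of a state behind the flux barriers is of order $h^\alpha$, with no correction. Equation (2) shows that, as $h\to0$, almost all of this weight belongs to states that live predominantly in the main sea.

In conclusion, we have determined the fraction of hierarchical states for chains and trees of partial barriers, including the leading correction to the power law. The exponent is set by the distribution of volume over fluxes. It reduces to $1-1/\gamma$ for the self-similar chain and is strictly smaller for self-similar branching hierarchies. Flooding of the first $O(\sqrt{\ln(1/h)})$ generations behind the flux barriers lowers the count by the explicit factor in Eq. (2).

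---

[1] R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D **13**, 55 (1984).

[2] J. D. Hanson, J. R. Cary, and J. D. Meiss, J. Stat. Phys. **39**, 327 (1985).

[3] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985); Physica D **20**, 387 (1986).

[4] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008); arXiv:0801.2756, Eqs. (7)–(10).

[5] O. Alus, S. Fishman, and J. D. Meiss, arXiv:1706.02519.

[6] R. Ketzmerick, L. Hufnagel, F. Steinbach, and M. Weiss, Phys. Rev. Lett. **85**, 1214 (2000).

[7] O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. **223**, 43 (1993).

[8] H. Yan, arXiv:2512.05627.

[9] M. Michler, A. Bäcker, R. Ketzmerick, H.-J. Stöckmann, and S. Tomsovic, Phys. Rev. Lett. **109**, 234101 (2012).

[10] A. D. Anandam, E. J. Heller, and R. Ketzmerick, arXiv:2612.29061.

[11] L. Hufnagel, R. Ketzmerick, and M. Weiss, Europhys. Lett. **54**, 703 (2001); arXiv:cond-mat/0009010, Eqs. (5) and (6).

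[12] A. Bäcker, R. Ketzmerick, and A. G. Monastra, Phys. Rev. Lett. **94**, 054102 (2005).

[13] B. Stone, F. Yang, and J. Yin, arXiv:2312.07297.

[14] J. Yin, arXiv:2611.09776.

[15] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.

[16] Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858.

[17] M. Disertori, T. Spencer, and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010).

[18] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Ch. 5.

[19] M. Aizenman, R. Peled, J. Schenker, M. Shamis, and S. Sodin, Commun. Contemp. Math. **19**, 1750028 (2017); arXiv:1509.01799.

[20] R. Peled, J. Schenker, M. Shamis, and S. Sodin, Int. Math. Res. Not. **2019**, 1030 (2019).

[21] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).

[22] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

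[23] Z. Shi, *Branching Random Walks*, Lecture Notes in Mathematics 2151 (Springer, 2015).
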